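\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\fF{\mathfrak{F}}
\DeclareMathOperator{\Gal}{Gal}

\title{Norm-Euclidean solvable fields of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two finiteness theorems for norm-Euclidean fields in which the degree is not fixed.
First, apart from Hilbert class fields of imaginary quadratic fields, only finitely many
totally complex Galois fields whose degree is twice a prime are norm-Euclidean.
Second, for any number field $E$, only finitely many norm-Euclidean non-Galois fields of
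prime degree become Galois over $E$.  Neither result assumes the Generalized Riemann
Hypothesis.  In the second, the degree is bounded by an elementary argument, and the remaining
degrees are treated with the recently established zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a number field $K$, write $\cO_K$ for the ring of integers, $\Delta_K$ for the discriminant,
and $N$ for the norm to $\Q$.  The field is norm-Euclidean when each residue class modulo each
non-zero $\beta\in\cO_K$ contains an element $\rho$ with $|N(\rho)|<|N(\beta)|$.
Such a field has class number one.
By work of Davenport, only finitely many fields of unit rank at most one are norm-Euclidean
(see~\cite{lemmermeyer:survey}).  In higher rank the basic result is due to Heilbronn
(see~\cite{heilbronn:cubic,heilbronn:cyclic}), who proved finiteness for the cyclic fields of
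any one prime degree.

Our aim is to treat infinitely many degrees at once.  For Galois fields we prove:

\begin{theorem}\label{T:galois}
Apart from Hilbert class fields of imaginary quadratic fields, there are only finitely many
norm-Euclidean totally complex Galois fields whose degree is twice a prime.
\end{theorem}

The prime is not fixed in advance.  Thus, for all large primes $\ell$, a norm-Euclidean totally
complex Galois field of degree $2\ell$ can only be the Hilbert class field of its quadratic
subfield.  Since only finitely many imaginary quadratic fields have a given class number, we also
obtain finiteness, with no exceptions, in each single degree $2\ell$; for example, for the totally
complex Galois sextic fields.

For fields of prime degree we prove:

\begin{theorem}\label{T:prime}
Let $E$ be a number field.  There are only finitely many norm-Euclidean fields $K$ of prime
degree such that $K/\Q$ is not Galois and $KE/E$ is Galois.
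\end{theorem}

Again all primes are taken together.  For instance, each quadratic field, real or imaginary, is
the resolvent of only finitely many norm-Euclidean dihedral fields of prime degree, and of none
in large degree.

Earlier work in this direction proceeds one degree at a time.
McGown made Heilbronn's theorem explicit and, under the Generalized Riemann Hypothesis (GRH),
determined the norm-Euclidean cyclic cubic fields (see~\cite{mcgown:ijnt,mcgown:grh}).
Lezowski and McGown did the same in degrees $5$ and $7$ (see~\cite{lezowski.mcgown}).
The cubic list is now unconditional (see~\cite{bbkmst}), and Bagger has lowered the conductor
bounds in the other prime degrees (see~\cite{bagger}).
Egami obtained finiteness theorems for further families of fixed degree, pure fields among them
(see~\cite{egami}).  Adajar, McGown, Pollack, and Trevi\~no did so for pure orders of fixed
degree, assuming the GRH when the degree is odd (see~\cite{ampt}).
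The results known to us that cover unbounded degree either follow from the growth of class numbers
of CM fields or concern a single field in each degree, as with the cyclic fields of conductor
$\ell^2$ in~\cite{mcgown:ijnt}.  Lezowski and McGown suggested that there may be infinitely many
prime degrees with no norm-Euclidean cyclic field.  Theorem~\ref{T:prime} gives the analogous
statement, for all large prime degrees, in every non-cyclic solvable family with a fixed resolvent.

Theorem~\ref{T:prime} comes from a bound in which the degree does not appear.
Let $K$ be a non-Galois field of prime degree $\ell$ with Galois closure $L$.
We call $K$ solvable if $\Gal(L/\Q)$ is solvable.  In that case $L$ has a unique subfield $k$
with $[L:k]=\ell$, the resolvent of $K$.

\begin{theorem}\label{T:bound}
There is an absolute constant $C$ with the following property.
Let $K$ be a norm-Euclidean non-Galois field of prime degree, and let $f$ be the product of the
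rational primes that are totally ramified in $K$.  Then
$$
  f\leq C(\log|\Delta_K|)^{132}\,.
$$
If $K$ is solvable with resolvent $k$, then
$$
  f\leq C(\log|\Delta_k|)^{67}\,.
$$
\end{theorem}

For example, let $\ell$ be an odd prime and let $m>1$ be free of $\ell$-th powers.
If $\Q(m^{1/\ell})$ is norm-Euclidean, then the product of the primes dividing $m$ is at most
$C(\ell\log\ell)^{67}$.  We have not tried to optimize the exponents.

Theorem~\ref{T:bound} depends on the zero-free half-plane for Dedekind zeta functions proved in
recent preprints (Theorem~\ref{T:quasi} below).  The following results are proved without it:
all of Theorem~\ref{T:galois}, the boundedness of the degree in Theorem~\ref{T:prime} for every
$E$, and all of Theorem~\ref{T:prime} for quadratic $E$.

The source of the uniformity is as follows.  Heilbronn's criterion needs two small non-residues
and, in addition, an element that is an $\ell$-th power modulo the ramified primes.
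For a cyclic field the last requirement is responsible for the factor $(\ell-1)^2$ in the bound
of~\cite{mcgown:grh}.  For our fields, class number one forces every rational integer to be an
$\ell$-th power modulo $f$.  Only the non-residues remain, and these can be bounded independently
of $\ell$.

We do not settle the question of Lezowski and McGown for cyclic fields, and we do not list the
fields in our finite sets.  The Hilbert class fields excluded from Theorem~\ref{T:galois} have no
prime to which the method applies, and we do not know whether infinitely many of them are
norm-Euclidean.


\section{Preliminaries}\label{S:prelim}

Throughout, $K$ is a non-Galois field of prime degree $\ell$, so that $\ell$ is odd.
We write $L$ for its Galois closure, regard $G=\Gal(L/\Q)$ as a transitive subgroup of $S_\ell$,
and let $f$ be the product of the rational primes totally ramified in $K$.
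A rational prime $q$ is a \emph{non-residue} if it is unramified in $K$ and no ideal of $\cO_K$
has norm $q$.  Equivalently, its Frobenius elements have no fixed point.
As $G$ contains an $\ell$-cycle, there are infinitely many non-residues; let $q_1<q_2$ be the
first two.

If $K$ is solvable then, by a theorem of Galois, $G$ is a group of affine maps of $\F_\ell$
containing the group $V$ of translations.  The resolvent is $k=L^V$, and we put $r=[k:\Q]\geq 2$.
Every element of $G\setminus V$ has exactly one fixed point and has order prime to $\ell$.

\begin{lemma}\label{L:structure}
Suppose that $K$ is solvable.
\begin{enumerate}
\item
A prime of $k$ ramifies in $L$ if and only if it divides $f$.  If $f>1$, then $\ell\leq f^r$.
\item
A prime unramified in $K$ is a non-residue if and only if its Frobenius elements lie in
$V\setminus\{1\}$.  Such a prime splits completely in $k$, and its factors are inert in $L/k$.
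\item
The conductor of $L/k$ divides $f\gcd(f,\ell)^2$.  In particular, $L$ lies in the ray class field
of $k$ modulo $f^3$.
\item
One has $|\Delta_K|^{1/\ell}\leq|\Delta_k|^{1/r}f^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime is totally ramified in $K$ exactly when its inertia groups are transitive, that is, when
they contain $V$.  If $\fp$ ramifies in the cyclic extension $L/k$, then $\fp\mid\ell$ or
$N\fp\equiv1\pmod\ell$.  This proves (1), and (2) follows from the description of $G$.

Let $\fP\mid\fp$ be ramified in $L/k$, and let $d$ be the exponent of $\fP$ in the different of
$L/k$.  Then $d\leq\ell-1+v_\fP(\ell)$ (see Chapter~III, \S6 of~\cite{serre}).
By the conductor-discriminant formula, the exponent of $\fp$ in the conductor is
$d/(\ell-1)\leq 1+\frac32v_\fp(\ell)$.  No infinite place ramifies, as $\ell$ is odd, so we
have~(3).  Also $d\leq 2v_\fP(f)$, so the root discriminant of $L$ is at most
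$|\Delta_k|^{1/r}f^2$.  That of $K$ is no larger, which gives~(4).
\end{proof}

The next lemma is a standard part of genus theory (see~\cite{ishida}).

\begin{lemma}\label{L:genus}
Let $F$ be a field of class number one that contains no cyclic field of degree $\ell$.
Let $m$ be a squarefree positive integer such that each prime of $F$ dividing $m$ has ramification
index over $\Q$ divisible by $\ell$.  Then every rational integer is an $\ell$-th power modulo $m$.
\end{lemma}

\begin{proof}
It is enough to show that no prime $p\mid m$ satisfies $p\equiv1\pmod\ell$.
Given such a prime, let $F_0$ be the cyclic field of degree $\ell$ and conductor $p$.
Then $FF_0/F$ is cyclic of degree $\ell$.  It is unramified at every place not above $p$, and it
is unramified above $p$ by Abhyankar's lemma.  Hence $\ell$ divides the class number of $F$,
a contradiction.
\end{proof}

As usual, $q\parallel a$ means that $q$ divides $a$ and $q^2$ does not.

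\begin{lemma}\label{L:crt}
For every $c\in\Z$ there is an integer $a$ with $1\leq a\leq4q_1q_2$, $q_1\parallel a$, and
$q_2\parallel a-c$.
\end{lemma}

\begin{proof}
The integers in this range with $q_1\mid a$ and $q_2\mid a-c$ have the form $a_0+jq_1q_2$,
$0\leq j\leq3$.  We must avoid one class of $j$ modulo $q_1$ and one class modulo $q_2$.
If $q_1=2$, the first condition leaves two values of $j$, and they are incongruent modulo $q_2$.
If $q_1\geq3$, then $q_2\geq5$, and at most three values are lost in all.
\end{proof}

We can now give the form of Heilbronn's criterion that we need.  The argument is the classical
one of Erd\H{o}s--Ko and Heilbronn (see~\cite{heilbronn:cyclic,mcgown:ijnt,ampt}).

\begin{proposition}\label{P:criterion}
If $K$ is norm-Euclidean, then $f\leq4q_1q_2$.
\end{proposition}

\begin{proof}
Suppose that $f>4q_1q_2$.  Lemma~\ref{L:crt} gives $0<a<f$ with $q_1\parallel a$ and
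$q_2\parallel a-f$.  Since no ideal has norm $q_1$ or $q_2$, neither $a$ nor $a-f$ is the norm of
an element of $\cO_K$.

By Lemma~\ref{L:genus}, there is $x\in\Z$ with $x^\ell\equiv a\pmod f$.
The product $\fF$ of the primes of $K$ dividing $f$ is a principal ideal of norm $f$, so there is
$\rho\equiv x\pmod\fF$ with $|N(\rho)|<f$.  For each $p\mid f$, the element $\rho-x$ is nilpotent
in $\cO_K/p\cO_K$, and hence $N(\rho)\equiv x^\ell\pmod p$.  Thus $N(\rho)$ is $a$ or $a-f$,
a contradiction.
\end{proof}


\section{Uniform Bounds for Non-Residues}\label{S:nonresidues}

In this section $K$ need not be norm-Euclidean.  Our first two bounds use nothing about zeros in
the critical strip.

\begin{theorem}\label{T:large}
For each field $k$ there is a constant $\ell_0(k)$ with the following property.
If $K$ is solvable with resolvent $k$, $f>1$, and $\ell>\ell_0(k)$, then $q_2\leq f^{1/3}$.
\end{theorem}

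\begin{theorem}\label{T:quadratic}
For each quadratic field $k$ there is a constant $f_0(k)$, independent of $\ell$, with the
following property.  If $K$ is solvable with resolvent $k$ and $f>f_0(k)$, then
$q_2\leq f^{0.49}$.
\end{theorem}

For the third we quote the following result.  It extends the work of~\cite{openai} on Dirichlet
L-functions.  It is contained in Corollary~19.2 of~\cite{liu}, where the half-plane is larger, and
it has also been announced by Cureton and Thorner.

\begin{theorem}[Liu; Cureton--Thorner]\label{T:quasi}
For every number field $F$, the Dedekind zeta function $\zeta_F(s)$ has no zero with
$\Re(s)>31/32$.
\end{theorem}

\begin{theorem}\label{T:polylog}
One has $q_2\ll(\log|\Delta_K|)^{66}$.  If $K$ is solvable, then
$$
  q_2\ll(\log|\Delta_k|+r\log f)^{33}\,.
$$
Both implied constants are absolute.
\end{theorem}

We fix notation in \S\ref{S:character}, and we prove Theorems~\ref{T:large}, \ref{T:quadratic},
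and~\ref{T:polylog} in \S\ref{S:large}, \S\ref{S:quadratic}, and \S\ref{S:polylog}.
Only their statements are needed in \S\ref{S:prime} and \S\ref{S:galois}.

\subsection{The character of $L/k$}\label{S:character}

Suppose that $K$ is solvable, and let $\chi$ be a primitive ray class character of $k$ of order
$\ell$ belonging to $L/k$.  Given $y\leq f$, we put
$$
  Q=\begin{cases}
  f|\Delta_k|q_1&\text{if $q_1\leq y$,}\\
  f|\Delta_k|&\text{otherwise.}
  \end{cases}
$$
Let $\omega$ be the number of primes of $k$ dividing $Q$.  As $Q\leq f^2|\Delta_k|$, the divisor
bound gives
\begin{equation}\label{E:divisor}
  6^\omega\ll_{k,\varepsilon}f^\varepsilon\,.
\end{equation}

\begin{lemma}\label{L:trivial}
If $q_2>y$, then $\chi(\fp)=1$ for every prime $\fp\nmid Q$ with $N\fp\leq y$.
\end{lemma}

\begin{proof}
The rational prime $q$ below $\fp$ is unramified in $L$.  If $\chi(\fp)\neq1$, then its Frobenius
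elements have order divisible by $\ell$, and so they lie in $V\setminus\{1\}$.
Then $q$ is a non-residue with $q\leq y$.  This forces $q=q_1$ and $q\mid Q$, a contradiction.
\end{proof}

We will use two classical estimates, in which the constants depend on $k$.
For $z>0$, the number of non-zero ideals of $\cO_k$ of norm at most $z$ is
\begin{equation}\label{E:ideals}
  \kappa z+O(z^{1-1/r})\,,
\end{equation}
where $\kappa>0$.  For $z\geq2$, Mertens' estimates read
$$
  \sum_{N\fp\leq z}\frac{\log N\fp}{N\fp}=\log z+O(1)\,,\qquad
  \sum_{N\fp\leq z}\frac1{N\fp}=\log\log z+B_k+O\left(\frac1{\log z}\right).
$$

\subsection{Large degree}\label{S:large}

We follow Vinogradov's idea of comparing the density of smooth numbers with the density $1/\ell$
of the kernel of $\chi$.  In this subsection $y=f^{1/3}$, and implied constants may depend on $k$
but not on $\ell$.  Let $\Psi(z)$ be the number of ideals of $\cO_k$ that have norm at most $z$,
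are prime to $Q$, and have no prime factor of norm greater than $y$.  For $n\geq1$, put
$\delta(n)=\prod_{\fp\mid n}(1-1/N\fp)$.

\begin{lemma}\label{L:smooth}
Fix $u\geq1$ with $4u\in\Z$.  If $f$ is sufficiently large in terms of $k$, then
$\Psi(z)\gg_u\delta(f)z$ for $y^{1/2}\leq z\leq y^u$.
\end{lemma}

\begin{proof}
For $z\leq y$, inclusion-exclusion and (\ref{E:ideals}) give
$$
  \Psi(z)=\kappa\,\delta(Q)z+O(2^\omega z^{1-1/r})\,.
$$
We have $\delta(Q)\geq2^{-\omega}$ and $\delta(Q)\gg\delta(f)$, so the case $u=1$ follows
from~(\ref{E:divisor}).

Assume the result for $u$, and let $y<z\leq y^{u+1/4}$.
Let $\mathcal P$ be the set of primes $\fp\nmid Q$ with $y^{1/4}<N\fp\leq y^{1/2}$.
For these primes $y^{1/2}\leq z/N\fp\leq y^u$.  Each ideal $\fa$ counted by $\Psi(z)$ satisfies
$\sum_{\fp\mid\fa}\log N\fp\leq\log z$.  Therefore
$$
  \Psi(z)\log z\;\geq\;\sum_{\fp\in\mathcal P}\Psi(z/N\fp)\log N\fp
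  \;\gg_u\;\delta(f)z\sum_{\fp\in\mathcal P}\frac{\log N\fp}{N\fp}\,.
$$
The last sum is $\frac14\log y+O(1)$, since the primes dividing $Q$ would contribute only
$O(y^{-1/4}\log Q)$.  As $\log z\ll_u\log y$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Suppose that $f>1$ and $q_2>y$.  We must show that $\ell\ll1$.
Since $\ell\leq f^r$, we may assume that $f$ is large.

Fix integral ideals $\fc_1,\dots,\fc_h$ representing the ideal classes of $k$.
By the unit theorem, a principal ideal of norm $n$ has a generator whose conjugates are all
$O(n^{1/r})$.  Hence there is $c=c(k)\in(0,1]$ such that, with $z=cf^{3r}$, each ideal $\fa$ of
norm at most $z$ can be written as
$$
  \fa=\alpha\fc_i^{-1}\,,\qquad\alpha\in\fc_i\,,
$$
where all conjugates of $\alpha$ are less than $f^3/2$ in absolute value.
The difference of two such elements has norm less than $f^{3r}$ in absolute value.
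Thus $\fa$ is determined by $i$ and the class of $\alpha$ in $\fc_i/f^3\fc_i$.

If $\fa$ is prime to $f$, this class generates the $\cO_k$-module $\fc_i/f^3\fc_i$.
The group $(\cO_k/f^3)^\star$, of order $\delta(f)f^{3r}$, acts simply transitively on the
generators.  By Lemma~\ref{L:structure}(3), the value $\chi(\alpha\fc_i^{-1})$ depends only on the
class of $\alpha$, and $\gamma\mapsto\chi(\gamma\cO_k)$ is a character of $(\cO_k/f^3)^\star$.
This character has order $\ell$, because $L/k$ is ramified.
So $\chi(\alpha\fc_i^{-1})=1$ for exactly $\delta(f)f^{3r}/\ell$ of the generators.

By Lemma~\ref{L:trivial}, every ideal counted by $\Psi(z)$ lies in the kernel of $\chi$.
Using Lemma~\ref{L:smooth} with $u=9r$, we find
$$
  \delta(f)f^{3r}\;\ll\;\Psi(z)\;\leq\;h\,\delta(f)f^{3r}/\ell\,,
$$
and hence $\ell\ll1$.
\end{proof}

\subsection{Quadratic resolvents}\label{S:quadratic}

Here we combine Vinogradov's trick with a Burgess-type bound.
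Wu proves in~\cite{wu} that a Hecke character $\psi$ of $k$ with analytic conductor $C(\psi)$
satisfies
$$
  L(1/2,\psi)\ll_{k,\varepsilon}C(\psi)^{\frac14-\frac{1-2\theta}{16}+\varepsilon}\,,
$$
where $\theta$ is any admissible exponent towards the Ramanujan conjecture.
By~\cite{blomer.brumley} we may take $\theta=7/64$, which gives the exponent
$103/512+\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{T:quadratic}]
Theorem~\ref{T:large} covers all but finitely many $\ell$.  We may therefore fix $\ell$ and let
implied constants depend on $k$, $\ell$, and $\varepsilon$.
Put $y=f^{0.49}$ and $z=f^{0.805}$, and suppose that $q_2>y$ with $f$ large.
Define a completely multiplicative function $g$ on ideals by $g(\fp)=1$ for $\fp\mid Q$ and
$g(\fp)=\chi(\fp)$ otherwise.  Its Dirichlet series is
$$
  D(s)=L(s,\chi)\prod_{\fp\mid Q}\frac{1-\chi(\fp)N\fp^{-s}}{1-N\fp^{-s}}\,,
$$
which is holomorphic for $\Re(s)>0$.  For $\Re(s)\geq1/2$, the product is at most $6^\omega$ in
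absolute value.  By Lemma~\ref{L:structure}(3), the conductor of $\chi$ has norm $O(f^2)$.
Wu's bound and (\ref{E:divisor}) now give
$$
  D(1/2+it)\ll\bigl(f(1+|t|)\bigr)^{103/256+\varepsilon}\,.
$$
We apply Mellin inversion and move the contour to $\Re(s)=1/2$.  This yields
$$
  S:=\sum_{N\fa\leq z}g(\fa)\left(1-\frac{N\fa}z\right)
  =\frac1{2\pi i}\int_{(1/2)}\frac{D(s)z^s}{s(s+1)}\,ds
  \ll z^{1/2}f^{103/256+\varepsilon}\,.
$$
Since $103/256<0.4024$ and $z^{1/2}=f^{0.4025}$, we have $S=o(z)$ as $f\to\infty$.

On the other hand, Lemma~\ref{L:trivial} shows that $g(\fa)=1$ unless $\fa$ has a prime factor of
norm greater than $y$.  Put $W(w)=\sum_{N\fa\leq w}(1-N\fa/w)$, so that
$W(w)=\kappa w/2+O(w^{1/2})$ by (\ref{E:ideals}).  Since $\Re\,g(\fa)\geq-1$, we obtain
$$
  \Re(S)\;\geq\;W(z)-2\sum_{y<N\fp\leq z}W(z/N\fp)
  \;=\;\frac{\kappa z}2\left(1-2\log\frac{0.805}{0.49}\right)+O\left(\frac z{\log z}\right).
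$$
As $0.805/0.49<1.643<\sqrt e$, this gives $\Re(S)\gg z$, a contradiction.
\end{proof}

\subsection{Arbitrary resolvents}\label{S:polylog}

We now use the method of Ankeny and Bach (see~\cite{bach} and \S3 of~\cite{mcgown:grh}), applied to
combinations of Dedekind zeta functions.  All implied constants in this subsection are absolute.
For a field $F$ and a rational prime $q$, let $a_F(q)$ be the number of ideals of norm $q$, and put
$$
  S_F(x)=\sum_{q\leq x}a_F(q)\left(1-\frac qx\right)\log q\,.
$$
We set $\sigma=32/33$, and we recall Minkowski's bound $[F:\Q]\ll\log(3|\Delta_F|)$.

\begin{lemma}\label{L:pnt}
For every number field $F$ and every $x\geq2$,
$$
  S_F(x)=x/2+O\bigl(x^\sigma\log(3|\Delta_F|)\bigr)\,.
$$
\end{lemma}

\begin{proof}
Put $n=[F:\Q]$ and $\mathcal L(t)=\log|\Delta_F|+n\log(|t|+2)$.
By Lemmas~5.4 and~5.6 of~\cite{lagarias.odlyzko}, there are $O(\mathcal L(t))$ non-trivial zeros
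$\rho$ with $|\Im(\rho)-t|\leq1$, and
$$
  \frac{\zeta_F'}{\zeta_F}(s)+\frac1{s-1}
  =\sum_{|\Im(\rho)-t|\leq1}\frac1{s-\rho}+O(\mathcal L(t))
$$
for $\sigma\leq\Re(s)\leq2$ and $t=\Im(s)$.  By Theorem~\ref{T:quasi}, the right-hand side is
$O(\mathcal L(t))$.  Moving the contour to $\Re(s)=\sigma$, we get
\begin{align*}
  \sum_{N\fa\leq x}\Lambda(\fa)\left(1-\frac{N\fa}x\right)
  &=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_F'}{\zeta_F}(s)\frac{x^s}{s(s+1)}\,ds\\
  &=\frac x2+O\bigl(x^\sigma(\log|\Delta_F|+n)\bigr)\,.
\end{align*}
The ideals whose norm is not prime contribute $O(n\sqrt x)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:polylog}]
Let $T(x)$ be the sum of $(1-q/x)\log q$ over the non-residues $q\leq x$.
If $T(x)>\log x$, then $q_2\leq x$.

Suppose first that $K$ is solvable, and put $\lambda=\log|\Delta_k|+r\log f$, so that
$r\ll\lambda$.  Consider
$$
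  \left(1-\frac1\ell\right)\frac{a_k(q)}r+\frac{1-a_K(q)}\ell\,.
$$
For unramified $q$, the pair $(a_k(q),a_K(q))$ is $(r,\ell)$, $(r,0)$, or $(0,1)$, according as the
Frobenius elements are trivial, in $V\setminus\{1\}$, or outside $V$.
So the expression is $1$ at the non-residues and $0$ at the other unramified primes.
It is at most $1$ at the ramified primes, and these divide $f\Delta_k$.  Therefore
$$
  T(x)\geq\left(1-\frac1\ell\right)\frac{S_k(x)}r+\frac{S_\Q(x)-S_K(x)}\ell-\lambda\,.
$$
Lemma~\ref{L:structure}(4) gives $\ell^{-1}\log|\Delta_K|\leq2\lambda/r$.
By Lemma~\ref{L:pnt},
$$
  r\,T(x)\geq x/3-O(x^\sigma\lambda+\lambda^2)\,.
$$
Hence $T(x)>\log x$ when $x$ is a large constant multiple of $\lambda^{33}$.

For general $K$ we use the quadratic polynomial with which Cameron and Cohen count
fixed-point-free permutations (see~\cite{cameron.cohen}).
Write $K\otimes_\Q K$ as a product of fields $F_1,\dots,F_m$.  Then $2\leq m\leq\ell$, and
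$\prod_i|\Delta_{F_i}|\leq|\Delta_K|^{2\ell}$, the right-hand side being the absolute discriminant
of $\cO_K\otimes\cO_K$.  Put
$$
  b(q)=\sum_{i=1}^ma_{F_i}(q)-(\ell+1)a_K(q)+\ell\,.
$$
For $q\nmid\Delta_K$ we have $\sum_ia_{F_i}(q)=a_K(q)^2$, and so $b(q)=(a_K(q)-1)(a_K(q)-\ell)$.
This equals $\ell$ at the non-residues and is at most $0$ at the other unramified primes.
For $q\mid\Delta_K$ we have $b(q)\leq\ell^2+\ell$.  By Lemma~\ref{L:pnt},
$$
  \ell\,T(x)\geq(m-1)\frac x2-O\bigl(x^\sigma\ell\log|\Delta_K|+\ell^2\log|\Delta_K|\bigr)\,.
$$
Since $\ell\ll\log|\Delta_K|$, we have $T(x)>\log x$ when $x$ is a large constant multiple of
$(\log|\Delta_K|)^{66}$.
\end{proof}


\section{Norm-Euclidean Fields of Prime Degree}\label{S:prime}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Proposition~\ref{P:criterion} gives $f\leq4q_2^2$, so the first bound follows at once from
Theorem~\ref{T:polylog}.  In the solvable case, that theorem and the bound $r\ll\log|\Delta_k|$ give
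$$
  f\ll(\log|\Delta_k|)^{66}(\log2f)^{66}\,.
$$
Since $(\log2f)^{66}\ll f^{1/67}$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}]
We may replace $E$ by its Galois closure and discard the finitely many $K$ contained in $E$.
Then $H=\Gal(L/L\cap E)$ is a non-trivial normal subgroup of $G$.  Its orbits have equal size and
$\ell$ is prime, so $H$ is transitive.  Under the isomorphism $H\cong\Gal(LE/E)$, the field $KE$
corresponds to a point stabilizer.  This stabilizer is normal in $H$ by hypothesis, and so it is
trivial.  Thus $H$ has order $\ell$, and $G$ lies in its normalizer, which is the affine group.
It follows that $K$ is solvable with resolvent $k=L\cap E$.

There are only finitely many such $k$.  For each of them, Theorem~\ref{T:bound} leaves finitely
many values of $f$.  By Lemma~\ref{L:structure}(3), the field $K$ is then a subfield of one of
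finitely many ray class fields.
\end{proof}

We record what can be concluded here without Theorem~\ref{T:quasi}.
If $f=1$, then $\ell$ divides the class number of $k$.  If $f>1$ and $\ell>\ell_0(k)$, then
Proposition~\ref{P:criterion} and Theorem~\ref{T:large} give $f\leq4f^{2/3}$, so that
$\ell\leq f^r\leq64^r$.  Thus the degree is bounded for every $E$.
If $k$ is quadratic, then Theorem~\ref{T:quadratic} gives $f\leq f_0(k)$ or $f\leq4f^{0.98}$.
This bounds $f$, and finiteness follows as above.


\section{Totally Complex Galois Fields}\label{S:galois}

It remains to prove Theorem~\ref{T:galois}.  Now the Euclidean hypothesis is placed on $L$ rather
than on $K$, and we apply Heilbronn's argument to the extension $L/k$.
Relative criteria of this kind appear in Lemmermeyer's work
(see~\cite{lemmermeyer:rings,lemmermeyer:quartic}).
When $\ell$ is large, few residue classes of $\cO_k$ may be $\ell$-th powers modulo the ramified
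primes.  We work along a line through the origin on which every class is one.

\begin{proposition}\label{P:relative}
Suppose that $K$ is solvable with imaginary quadratic resolvent $k$, and that $L$ is
norm-Euclidean.  Then $f\leq10|\Delta_k|q_1q_2$.
\end{proposition}

\begin{proof}
Let $m=f/\gcd(f,\Delta_k)$, and suppose that $m>10q_1q_2$.
The primes dividing $m$ are unramified in $k$, and their factors are totally ramified in $L/k$.
Hence the product $\fF$ of the primes of $L$ dividing $m$ is Galois stable and satisfies
$$
  \fF^\ell=m\cO_L\,,\qquad N\fF=m^2\,,\qquad\fF\cap\cO_k=m\cO_k\,.
$$
Let $\gamma\in\cO_k$.  As $\fF$ is principal, there is $\rho\equiv\gamma\pmod\fF$ in $\cO_L$ with
$|N(\rho)|<m^2$.  Then $\eta=N_{L/k}(\rho)$ satisfies
\begin{equation}\label{E:eta}
  \eta\equiv\gamma^\ell\pmod{m\cO_k}\,,\qquad|\eta|<m\,.
\end{equation}
By Lemma~\ref{L:structure}(2), the primes of $k$ above $q_1$ and $q_2$ are inert in $L$.
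Therefore
\begin{equation}\label{E:valuation}
  v_\fq(\eta)\neq1\qquad\text{for every prime $\fq\mid q_1q_2$ of $k$.}
\end{equation}
The dihedral field $L$ has no cyclic subfield of degree $\ell$.  By Lemma~\ref{L:genus}, the map
$x\mapsto x^\ell$ is therefore onto $\Z/m\Z$.  We will choose $\gamma$ so that (\ref{E:eta})
and (\ref{E:valuation}) are incompatible.

Suppose first that $\Delta_k\neq-3$.  Lemma~\ref{L:crt} gives $0<a<m$ with $q_1\parallel a$ and
$q_2\parallel a-m$.  Choose $\gamma\in\Z$ with $\gamma^\ell\equiv a\pmod m$.
Every element of $\cO_k\setminus\Z$ has imaginary part at least $\sqrt{|\Delta_k|}/2\geq1$ in
absolute value.  So (\ref{E:eta}) forces $\eta=a$ or $\eta=a-m$, and both contradict
(\ref{E:valuation}).

Now suppose that $\Delta_k=-3$, and put $\tau=(1+\sqrt{-3})/2$.
Let $\fq_2$ be a prime of $k$ above $q_2$.  Since $q_2$ splits in $k$, there is $c\in\Z$ with
$c\sqrt{-3}\equiv m\tau\pmod{\fq_2^2}$.
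Lemma~\ref{L:crt} gives $0<a<2m/5$ with $q_1\parallel a$ and $q_2\parallel a-c$.  Put
$$
  \alpha=a\sqrt{-3}\,,\qquad\beta=\alpha-m\tau\,.
$$
Then $\alpha$ has valuation $1$ at the primes above $q_1$, and $v_{\fq_2}(\beta)=1$.
As $3\nmid m$, we can solve $x^\ell(-3)^{(\ell-1)/2}\equiv a\pmod m$.
We take $\gamma=x\sqrt{-3}$, so that $\gamma^\ell\equiv\alpha\pmod{m\cO_k}$.

By (\ref{E:eta}), we have $\eta=\alpha-m\nu$ with $\nu\in\cO_k$ and $|it-\nu|<1$, where
$t=a\sqrt3/m$ lies in $(0,0.7)$.  If $\Im(\nu)=0$, this forces $\nu=0$.
If $\Im(\nu)=\sqrt3/2$, it forces $\nu=\tau$ or $\nu=-\overline\tau$.
If $\Im(\nu)=-\sqrt3/2$, then $|it-\nu|^2\geq1/4+(t+\sqrt3/2)^2>1$.
In all other cases $|it-\nu|\geq\sqrt3-t>1$.
Hence $\eta$ is one of $\alpha$, $\beta$, and $-\overline\beta$.
Each of these contradicts (\ref{E:valuation}), the last at the prime $\overline{\fq}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:galois}]
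Let $L$ be a norm-Euclidean totally complex Galois field of degree $2\ell$, with $\ell$ prime.
There are only finitely many imaginary abelian fields of class number one, of all degrees together
(see~\cite{yamamura}).  We may therefore assume that $\ell$ is odd and that $\Gal(L/\Q)$ is dihedral.
Let $K$ be a subfield of degree $\ell$.  It is non-Galois and solvable, its Galois closure is $L$,
and its resolvent is the quadratic subfield $k$ of $L$.
Complex conjugation has order $2$, so it lies outside $\Gal(L/k)$, and $k$ is imaginary.

Since $L$ has class number one, it contains the Hilbert class field of $k$.
That field is thus $L$ or $k$, and the first case is the one excluded in the statement.
So $k$ is one of the nine imaginary quadratic fields of class number one, and $|\Delta_k|\leq163$.
Proposition~\ref{P:relative} and Theorem~\ref{T:quadratic} now give
$$
  f\leq f_0(k)\qquad\text{or}\qquad f\leq1630\,f^{0.98}\,.
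$$
In either case $f$ is bounded by an absolute constant.  By Lemma~\ref{L:structure}(3), the field
$L$ is a subfield of one of finitely many ray class fields.
\end{proof}


\end{document}
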